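\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Thr}{\operatorname{Th}}
\newcommand{\Andr}{\operatorname{And}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Shrinkage and Majority for comparator circuits]
{Comparator circuits do not shrink, and compute Majority in almost linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We consider two questions of Cavalar and Lu on the number of gates of
  comparator circuits. The first one is whether this number has a shrinkage
  exponent larger than $1/2$. The answer is negative: among the functions
  computed with $s$ gates, the largest expected complexity of a $p$-random
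  restriction is $\Theta(\min(s,p^2s^2))$, as soon as $ps$ exceeds a
  constant. Moreover, Andreev's function has complexity $n^{3/2}$ up to
  logarithmic factors. The second question is whether Majority has circuits
  of linear size. We do not decide it, but we lower the bound $O(n\log n)$
  given by sorting networks to $O(n\,4^{\log^*n})$. For arbitrary symmetric
  functions we obtain $O(n\sqrt{\log n})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{comparator circuit} consists of wires, each loaded with a variable
$x_i$ or its negation $\bar x_i$, and of a sequence of \emph{gates}, each of
which sorts the contents of two wires:
\begin{equation}
  (u,v)\longmapsto(u\wedge v,\ u\vee v)\,.
\end{equation}
The result is read on a designated wire. An input may be loaded on many
wires, but there is no way to copy an intermediate result. The smallest
number of gates needed to compute a Boolean function $f$ is its
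\emph{complexity} $C(f)$.

Sorting networks are the most familiar circuits of this kind. By the theorem
of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, they compute Majority with
$O(n\log n)$ gates, and this order is optimal when each variable enters once
and without negation (Alekseev~\cite{Ale}, see~\cite[\S5.3.4]{Knu}). General
comparator circuits also simulate formulas and branching programs, and they
capture the complexity of stable marriage~\cite{MS,CFL}. The best lower bound
known for an explicit function is $\Omega((n/\log n)^{3/2})$. It is due to
G\'al and Robere~\cite{GR}, who adapted the method of
Ne\v{c}iporuk~\cite{Nec}.

For De Morgan formulas, Ne\v{c}iporuk's method is superseded by
\emph{shrinkage}. Going back to Subbotovskaya~\cite{Sub}, this is the
phenomenon that fixing all but a random fraction $p$ of the variables
multiplies the size by about $p^\Gamma$. It gives a lower bound
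$n^{1+\Gamma-o(1)}$ for a function introduced by Andreev~\cite{And}, and
H\aa stad~\cite{Has} proved that $\Gamma=2$. Cavalar and Lu~\cite{CL} brought
random restrictions to comparator circuits by shrinking the number of wires.
In this way they obtained average-case lower bounds and algorithms for sizes
up to $n^{3/2-o(1)}$. To get past this size, they asked whether the number of
\emph{gates} shrinks with an exponent $\Gamma>1/2$. They also pointed out that
sorting networks remain the best comparator circuits known for Majority, and
raised the question of a circuit of linear size.

\bigskip

In this article we settle the first question, and come within a factor
$4^{\log^*n}$ of a positive answer to the second. The results are arranged as
follows.

In Section~\ref{section.race}, we introduce the \emph{race functions}. They
need a number of gates which is quadratic in their number of wires. We use
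them to determine, up to a constant factor, how much shrinkage can be
guaranteed at each rate $p$. For $p\geq s^{-1/2}$ there is none: a function of
complexity $s$ may keep complexity $\Omega(s)$. The shrinkage exponent is
therefore $0$. In Section~\ref{section.andreev}, we show that Andreev's
function has complexity $O(n^{3/2}/\log n)$, so that no argument at all can
raise the exponent $3/2$ for this function.

Sections~\ref{section.threshold} and~\ref{section.symmetric} deal with
threshold functions and with arbitrary symmetric functions. The main tool is
a redundant binary notation in which an increment alters at most four bits.
The following table collects the bounds.
\begin{center}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
  & From \cite{AKS,GR,CL} & This article\\\hline
  Shrinkage of gates & is $\Gamma>1/2$? &
     $\Theta(\min(s,p^2s^2))$, so $\Gamma=0$\\
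  Andreev's function & $\Omega((n/\log n)^{3/2})$ & $O(n^{3/2}/\log n)$\\
  Threshold functions & $O(n\log n)$ & $O(n\,4^{\log^*n})$\\
  Symmetric functions & $O(n\log n)$ & $O(n\sqrt{\log n})$
\end{tabular}
\end{center}

\section{Background}

\subsection{Notation}

Logarithms are in base $2$. We write $\log^{(r)}$ for the $r$-th iterate of
the logarithm, and $\log^*n$ for the least $r$ such that $\log^{(r)}n\leq1$.
The number of ones of $x\in\{0,1\}^n$ is $|x|$, and $[P]\in\{0,1\}$ is the
truth value of a statement $P$. Words of $k$ bits are identified with the
integers $0,\dots,2^k-1$. We set $C(f):=0$ when $f$ is constant. All implied
constants are absolute.

A \emph{$p$-random restriction} $\rho$ leaves each variable free with
probability $p$, independently, and gives uniform random values to the other
variables. The resulting function is denoted $f|_\rho$.

\subsection{Signed circuits}

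It is convenient to work with \emph{signed circuits}. In these, a wire may
also be loaded with a constant, and may be negated at any time. Negations are
not counted as gates. The next lemma is standard (see~\cite{MS,CFL}).

\begin{lemma}
  \label{lemma.signed}
  Let $f$ be a nonconstant function computed by a signed circuit with $g$
  gates and with $\ell$ wires loaded with literals.
  \begin{itemize}
  \item[(a)] If no wire is negated during the computation, then $f$ has a
    comparator circuit with $\ell$ wires and at most $g$ gates.
  \item[(b)] In any case, $f$ has a comparator circuit with $2\ell$ wires and
    at most $2g$ gates.
  \end{itemize}
\end{lemma}
\begin{proof}
  (a) The first gate which meets a constant wire either always keeps or
  always exchanges its two values. Delete it, exchanging in the second case
  the names of the two wires from then on. Repeat until no gate meets a
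  constant wire, and then discard these wires.

  (b) Give each wire a twin carrying the opposite value. By De Morgan's laws,
  a gate is simulated by one gate on the wires and one on their twins. A
  negation just exchanges the names of two twins. Now apply (a).
\end{proof}

In particular, fixing variables does not increase $C$. Clearly, negating
variables does not change it.

\subsection{Wires and gates}

We rely on two published results.

\begin{theorem}[Ajtai, Koml\'os, Szemer\'edi~\cite{AKS}]
  \label{theorem.aks}
  Any $k\geq2$ wires can be sorted with $O(k\log k)$ gates.
\end{theorem}

If the $k$ values have sum $a$, the sorted wires carry
$[a\geq1],\dots,[a\geq k]$.

\begin{theorem}[G\'al, Robere~\cite{GR}, see also~{\cite[\S2.2]{CL}}]
  \label{theorem.gr}
  A function computed by a comparator circuit with $\ell$ wires is computed
  by one with $\ell$ wires and at most $\ell(\ell-1)/2$ gates.
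\end{theorem}

In the other direction, a circuit with $g$ gates needs at most $2g+1$ wires,
since those which meet no gate can be dropped, except for the output.

\begin{lemma}
  \label{lemma.count}
  Comparator circuits with at most $\ell$ wires and $g$ gates compute at most
  $(2k)^\ell\,\ell^{2g+1}$ functions of $k$ variables.
\end{lemma}
\begin{proof}
  Choose $\ell$ literals, an output wire, and $g$ ordered pairs of wires. A
  pair of equal wires stands for a missing gate.
\end{proof}

\section{The race functions}
\label{section.race}

This section is devoted to the following theorem.

\begin{theorem}
  \label{theorem.shrinkage}
  There are constants $\varepsilon>0$ and $K\geq1$ such that the following
  holds for every integer $s$ and every $p\in(0,1]$ with $ps\geq K$. Let
  $\rho$ be a $p$-random restriction.
  \begin{itemize}
  \item[(a)] Every function $f$ with $C(f)\leq s$ satisfies
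    $\E\,C(f|_\rho)\leq\min(s,\,200\,p^2s^2)$.
  \item[(b)] Some function $f$ with $C(f)\leq s$ satisfies
    $C(f|_\rho)\geq\varepsilon\min(s,p^2s^2)$ with probability at least
    $3/4$.
  \end{itemize}
\end{theorem}

For (b), we need a function which requires many gates but reads its inputs
few times. Such inputs can then be protected from the restriction at little
cost.

\subsection{Four small circuits}
\label{subsection.gadgets}

All circuits in this subsection are signed. Each of them uses up the wires it
is given, so we keep track of the number of copies of each argument.

\emph{Parity.} A gate on $(u,v)$ produces both $u\wedge v$ and $u\vee v$. A
second one produces $u\oplus v=(u\vee v)\wedge\neg(u\wedge v)$. Hence the
parity of $m$ wires costs $2(m-1)$ gates.

\emph{Switch.} Take a wire $u$ and two copies of a bit $z$. A gate on $(u,z)$
produces $u\wedge z$ and $u\vee z$. A gate on $(u\vee z,\bar z)$ then produces
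$u\wedge\bar z$. Thus two gates realize
\begin{equation}
  (u,z,z)\longmapsto(u\wedge z,\ u\wedge\bar z)
\end{equation}
from a single copy of $u$. Moving a token in this way is in the spirit of the
pebbling simulation of branching programs in~\cite{MS,CFL}.

\emph{Decoder.} Let $M=2^k$ and $z=(z_1,\dots,z_k)$. Start from one wire
carrying $1$. For $i=1,\dots,k$, pass each of the $2^{i-1}$ current wires
through a switch controlled by $z_i$. This yields $M$ wires carrying $[z=t]$
for $0\leq t<M$. It uses $2^i$ copies of $z_i$, hence $2M-2$ copies in all,
and $2M-2$ gates.

\emph{Annihilator.} Negate $v$, apply a gate to $(u,\bar v)$, and negate the
second wire again. With one gate, we get
\begin{equation}
  (u,v)\longmapsto(u\wedge\bar v,\ \bar u\wedge v)\,.
\end{equation}
This map sends $(1,1)$ to $(0,0)$ and fixes the three other pairs.

An annihilator placed between outputs of two different decoders does nothing
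unless both of its wires are the selected ones. So all pairs of outputs can be
tested in turn, without any copying.

\subsection{Few wires and many gates}

\begin{definition}
  Let $M=2^k$, and let $\sigma=(\sigma_0,\dots,\sigma_{M-1})$ be a sequence
  of permutations of $\{0,\dots,M-1\}$. The \emph{race function} $R_\sigma$
  has three arguments $a,b,c$ of $k$ bits each, and is given by
  \begin{equation}
    R_\sigma(a,b,c):=[\sigma_c(a)\leq b]\,.
  \end{equation}
\end{definition}

\begin{proposition}
  \label{proposition.race}
  \mbox{}
  \begin{itemize}
  \item[(a)] Each $R_\sigma$ has a signed circuit with at most $2M^2+7M$
    gates, which uses $2^i$ copies of the $i$-th bit of each argument.
  \item[(b)] For every large enough $k$, some $\sigma$ satisfies
    $C(R_\sigma)\geq M^2/8$.
  \end{itemize}
\end{proposition}
\begin{proof}
  (a) Decode $a$, $b$ and $c$ on wires $(A_t)$, $(B_t)$ and $(Z_t)$. For each
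  $j$, and for $t=0,\dots,M-1$ in this order, apply an annihilator to $Z_j$
  and $A_{\sigma_j^{-1}(t)}$, and then one to $Z_j$ and $B_t$.

  Among these wires, only $A_a$, $B_b$ and $Z_c$ start with a $1$. Only two
  annihilators join two of them. One joins $Z_c$ to $A_a$, at
  $t=\sigma_c(a)$, and the other joins $Z_c$ to $B_b$, at $t=b$. The earlier
  of the two empties both its wires, and nothing changes afterwards. Hence
  $B_b$ still carries $1$ at the end if and only if $\sigma_c(a)\leq b$. We
  output the disjunction of the $B_t$. The number of gates is
  $3(2M-2)+2M^2+(M-1)$.

  (b) Since $\sigma_c(a)$ is the least $b$ such that $R_\sigma(a,b,c)=1$, the
  race functions are pairwise distinct. Their number is
  $(M!)^M=2^{(1-o(1))M^2\log M}$. Put $g=M^2/8$. By Lemma~\ref{lemma.count},
  the number of functions of $3k$ variables with complexity at most $g$ is at
  most
  \begin{equation*}
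    2+\bigl(6k(2g+1)\bigr)^{2g+1}=2^{(1/2+o(1))M^2\log M}\,,
  \end{equation*}
  which is smaller.
\end{proof}

By Lemma~\ref{lemma.signed}, race functions have comparator circuits with at
most $12M$ wires. So the quadratic bound of Theorem~\ref{theorem.gr} is
optimal up to a constant factor, even if the new circuit may use more wires.

\subsection{Random restrictions}

Part (b) below uses Andreev's device of replacing a variable by a
parity~\cite{And}. The separate treatment of heavy variables in part (a) is
borrowed from~\cite{IMZ}.

\begin{proof}[Proof of Theorem~\ref{theorem.shrinkage}]
  (b) Let $M=2^k$ be the largest power of two such that
  $M\leq\min(\sqrt s,ps)/200$. Since $\min(\sqrt s,ps)\geq\sqrt K$, a large
  enough $K$ ensures that Proposition~\ref{proposition.race} provides a
  sequence $\sigma$ with $C(R_\sigma)\geq M^2/8$. Define $f$ by replacing the
  $i$-th bit of each of the three arguments of $R_\sigma$ with the parity of a
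  block of
  \begin{equation*}
    m_i:=\left\lceil\frac{k-i+3}{p}\right\rceil\leq\frac{k-i+4}{p}
  \end{equation*}
  new variables.

  Compute each of the $2^i$ required copies of this bit by its own parity
  circuit. The number of additional gates is at most
  \begin{equation*}
    3\sum_{i=1}^k2^i\cdot2m_i
    \leq\frac{6M}{p}\sum_{j\geq0}\frac{j+4}{2^j}=\frac{60M}{p}\,.
  \end{equation*}
  Lemma~\ref{lemma.signed} now gives
  \begin{equation*}
    C(f)\leq2\left(2M^2+7M+\frac{60M}{p}\right)
    \leq4M^2+\frac{134M}{p}\leq s\,.
  \end{equation*}

  The probability that $\rho$ fixes some block entirely is at most
  \begin{equation*}
    3\sum_{i=1}^k(1-p)^{m_i}\leq3\sum_{j\geq0}e^{-j-3}<\frac14\,.
  \end{equation*}
  When this does not happen, we can fix more variables so as to leave exactly
  one in each block. What remains is $R_\sigma$, with some variables negated.
  Therefore $C(f|_\rho)\geq M^2/8$. As $M>\min(\sqrt s,ps)/400$, we may take
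  $\varepsilon=1/(8\cdot400^2)$.

  (a) The bound $s$ is clear. For the other one, take a circuit for $f$ with
  at most $3s$ wires, of which $\ell_i$ are loaded with $x_i$ or $\bar x_i$.
  Call $x_i$ \emph{heavy} if $\ell_i>ps$, and \emph{light} otherwise. There
  are at most $3/p$ heavy variables. Let $H$ be the number of heavy variables
  left free by $\rho$, and let $L$ be the sum of the $\ell_i$ over the free
  light variables. Then $H$ and $L$ are independent, and
  \begin{equation*}
    \E\,2^H\leq(1+p)^{3/p}\leq e^3\,,\qquad
    \E\,L^2\leq(3ps)^2+p\sum_{x_i\text{ light}}\ell_i^2\leq12\,p^2s^2\,.
  \end{equation*}
  Fix the $H$ free heavy variables in any way. By
  Lemma~\ref{lemma.signed}(a) and Theorem~\ref{theorem.gr}, the resulting
  function has complexity at most $L^2/2$. For any function $h$ and any
  variable $z$, the expansion $h=(\bar z\wedge h_0)\vee(z\wedge h_1)$ shows
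  that $C(h)\leq C(h_0)+C(h_1)+3$. Expanding along the $H$ variables, we
  obtain $C(f|_\rho)\leq2^H(L^2/2+3)$. Since $ps\geq1$, it follows that
  \begin{equation*}
    \E\,C(f|_\rho)\leq e^3(6p^2s^2+3)\leq200\,p^2s^2\,.\qedhere
  \end{equation*}
\end{proof}

Taking $p=s^{-1/2}$ in part (b) answers the question of Cavalar and Lu.

\begin{corollary}
  \label{corollary.exponent}
  The shrinkage exponent of the number of gates is $0$. More precisely, there
  is no $\Gamma>0$ such that
  \begin{equation*}
    \E\,C(f|_\rho)\leq p^\Gamma s^{1+o(1)}+o(s)
  \end{equation*}
  holds for all $p$ and all functions $f$ with $C(f)\leq s$.
\end{corollary}

One could still hope for a better bound in the single range used in Andreev's
argument. There $p$ is about $1/n$, and one needs the complexity to drop below
about $n$. Theorem~\ref{theorem.shrinkage} excludes this too, since for
$s=n^{3/2}$ and $p=1/n$ the complexity may remain $\Omega(n)$.

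\section{Andreev's function}
\label{section.andreev}

\begin{definition}
  Let $n=2^k$. \emph{Andreev's function} $\Andr_n(x,y)$ takes a table $x$ of
  $n$ bits and a word $y$ made of $k$ blocks of $\lfloor n/k\rfloor$ bits.
  Its value is $x_z$, where the $i$-th bit of the address $z$ is the parity
  of the $i$-th block of $y$.
\end{definition}

The table is now part of the input, so the annihilators have to be turned on
and off by it. As in Lupanov's synthesis of circuits~\cite{Lup}, we view the
table as a matrix.

\begin{theorem}
  \label{theorem.andreev}
  One has $C(\Andr_n)=O(n^{3/2}/\log n)$ and
  $C(\Andr_n)=\Omega((n/\log n)^{3/2})$.
\end{theorem}
\begin{proof}
  Cut $z$ into two words $a$ and $b$, of $\lceil k/2\rceil$ and
  $\lfloor k/2\rfloor$ bits, and decode them on wires $(A_i)$ and $(B_j)$.
  The decoders use $O(\sqrt n)$ copies of bits of $z$. Each copy is obtained
  from $y$ with fewer than $2n/k$ gates.

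  For each pair $(i,j)$ in turn, split $A_i$ by a switch into
  $A_i\wedge x_{ij}$ and $A_i\wedge\bar x_{ij}$. Apply an annihilator to the
  first part and $B_j$. Then take the disjunction of the two parts as the new
  $A_i$. These four gates set $A_i$ and $B_j$ to $0$ when
  $A_i=B_j=x_{ij}=1$, and preserve both values otherwise. At the end, all the
  $A_i$ vanish if and only if $x_{ab}=1$. We thus have a signed circuit with
  $O(n^{3/2}/k+n)$ gates, and Lemma~\ref{lemma.signed} gives the upper bound.

  The lower bound is the argument of~\cite{GR,CL}, which we recall for
  completeness. Partition $y$ into $\lfloor n/k\rfloor$ sets, each having one
  variable in every block. Suppose that, in a circuit for $\Andr_n$, the
  variables of one of these sets are loaded on $w$ wires. By fixing all other
  variables, we can obtain each of the $2^n$ functions of $k$ variables.
  Lemma~\ref{lemma.signed}(a), Theorem~\ref{theorem.gr} and
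  Lemma~\ref{lemma.count} give $2^n-2\leq(2k)^ww^{w^2}$, whence
  $w=\Omega(\sqrt{n/\log n})$. Summing over the sets, the circuit has
  $\Omega((n/\log n)^{3/2})$ wires. Since $g$ gates need at most $2g+1$
  wires, the bound follows.
\end{proof}

For comparison, the same function requires De Morgan formulas of size
$n^{3-o(1)}$ \cite{Has}.

\section{The threshold functions}
\label{section.threshold}

Let $\Thr_{n,T}(x):=[\,|x|\geq T\,]$. Majority is the case
$T=\lceil n/2\rceil$.

\begin{theorem}
  \label{theorem.threshold}
  For all $T$, and all $r\geq1$ such that $\log^{(r)}n\geq2$,
  \begin{equation}
    C(\Thr_{n,T})=O\bigl(4^r\,n\log^{(r+1)}n\bigr)\,.
  \end{equation}
  In particular, $C(\Thr_{n,T})=O(n\,4^{\log^*n})$.
\end{theorem}

Ordinary circuits reach linear size by computing the binary digits of $|x|$.
This route is closed to us. Indeed, a gate never increases the Hamming
distance between two states of the wires. Flipping a single variable can alter
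all the binary digits of $|x|$, so a circuit computing them must use at least
$\log n$ wires for each variable. We therefore need a notation in which
carries do not cascade.

\subsection{Staggered digits}

Redundant counters with a bounded number of changes per increment are
classical in data structures~\cite{CK,BGPS}. In the version below, the bits
depend only on the current value of the counter.

\begin{lemma}
  \label{lemma.digits}
  Let $m,q\geq1$ and $k=q2^m$. There are $2m+q$ functions
  $\beta_i:\{0,\dots,k\}\to\{0,1\}$ and exponents $e_i\in\{0,\dots,m\}$ such
  that:
  \begin{itemize}
  \item[(a)] $a+2^m-1=\sum_i2^{e_i}\beta_i(a)$ for $0\leq a\leq k$;
  \item[(b)] for $1\leq a\leq k$, at most four indices $i$ satisfy
    $\beta_i(a)\neq\beta_i(a-1)$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Set
  \begin{equation}
    h_j(a):=\left\lfloor\frac{a}{2^j}+\frac12\right\rfloor
    \qquad\text{and}\qquad d_j:=h_j-2h_{j+1}\,.
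  \end{equation}
  Since $|h_j(a)-a/2^j|\leq1/2$, the integer $d_j(a)$ belongs to
  $\{-1,0,1\}$. Moreover $0\leq h_m(a)\leq q$, and by telescoping
  \begin{equation*}
    a=h_0(a)=\sum_{j=0}^{m-1}2^jd_j(a)+2^mh_m(a)\,.
  \end{equation*}
  For $j<m$, take the functions $[d_j\geq0]$ and $[d_j\geq1]$ with exponent
  $j$; their sum is $d_j+1$. Take also $[h_m\geq1],\dots,[h_m\geq q]$ with
  exponent $m$; their sum is $h_m$. This proves (a).

  Write $\Delta$ for the increment from $a-1$ to $a$. The number of functions
  which change is $\sum_{j<m}|\Delta d_j|+|\Delta h_m|$. We have
  $\Delta h_0=1$, which contributes $1$ to $\Delta d_0$. For $j\geq1$,
  $\Delta h_j$ equals $1$ if $a\equiv2^{j-1}\pmod{2^j}$, and $0$ otherwise.
  This congruence holds for exactly one $j$. That $j$ contributes at most $2$
  to the term of index $j-1$ and at most $1$ to the term of index $j$. The
  total is at most $4$.
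\end{proof}

\begin{lemma}
  \label{lemma.block}
  Given four copies of a list of $k$ bits with sum $a$, a signed circuit with
  $O(k\log k)$ gates computes all the $\beta_i(a)$ on distinct wires.
\end{lemma}
\begin{proof}
  Sorting the four lists gives four copies of $[a\geq v]$, for each
  $1\leq v\leq k$. Let $V_i$ be the set of those $v$ such that
  $\beta_i(v)\neq\beta_i(v-1)$. Then
  \begin{equation*}
    \beta_i(a)=\beta_i(0)\oplus\bigoplus_{v\in V_i}[a\geq v]\,.
  \end{equation*}
  Each $v$ lies in at most four of the sets $V_i$. So these parities can be
  computed on disjoint sets of wires, with at most $8k$ gates in all.
\end{proof}

\subsection{Dyadic counts}

\begin{definition}
  A \emph{dyadic count} of \emph{width} $N$ and \emph{height} $B$ is a signed
  circuit on $x_1,\dots,x_n$ with $N$ marked wires, whose final values
  $y_1,\dots,y_N$ satisfy
  \begin{equation}
    |x|+\kappa=\sum_{i=1}^N2^{e_i}y_i\qquad\text{for all }x\,.
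  \end{equation}
  Here the integer $\kappa$ and the exponents $e_i\in\{0,\dots,B\}$ do not
  depend on $x$.
\end{definition}

The variables themselves form the \emph{trivial} count, which has width $n$,
height $0$ and no gate. The next lemma narrows a count, and the one after it
reads thresholds off a narrow count.

\begin{lemma}
  \label{lemma.compress}
  Let $m,q\geq1$ and $k=q2^m$. From a dyadic count with $g$ gates, width $N$
  and height $B$, one obtains a dyadic count with $4g+O(N\log k)$ gates,
  height $B+m$, and width at most
  \begin{equation*}
    \frac{2m+q}{k}\,N+k(B+1)\,.
  \end{equation*}
  If $2m+q\leq k$, the new width is also at most $N$.
\end{lemma}
\begin{proof}
  Run four disjoint copies of the given circuit. For each exponent $e$, group
  the marked wires of exponent $e$ into lists of length $k$, leaving fewer
  than $k$ of them aside. Apply Lemma~\ref{lemma.block} to the four copies of
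  each list, and mark its $2m+q$ outputs with the exponents $e+e_i$. By
  Lemma~\ref{lemma.digits}(a), substituting these outputs for the list adds
  the constant $2^e(2^m-1)$ to the weighted sum. Finally, keep marked one
  copy of each wire left aside. There are at most $N/k$ lists, whence the
  bounds.
\end{proof}

\begin{lemma}
  \label{lemma.readout}
  Consider a dyadic count of width $N$ and height $B\geq1$, and an integer
  $T$. With $O((N+B)\log(N+B))$ more gates, one computes on distinct wires all
  the nonconstant functions among the $[\,|x|\geq T+j2^B\,]$, $j\in\ZZ$.
\end{lemma}
\begin{proof}
  After adding at most $B$ marked wires carrying the constant $1$, we may
  assume that $2^B$ divides $T+\kappa$. Let $c_e$ be the sum of the marked
  wires of exponent $e$, and put
  \begin{equation*}
    u_0:=c_0\,,\qquad u_e:=c_e+\lfloor u_{e-1}/2\rfloor
    \quad(1\leq e\leq B)\,.
  \end{equation*}
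  By induction, $u_e=\lfloor2^{-e}\sum_{i\leq e}2^ic_i\rfloor$. In particular
  $u_B=\lfloor(|x|+\kappa)/2^B\rfloor$.

  For $e=0,\dots,B$, we build a sorted list of wires with sum $u_e$. For
  $e=0$, sort the marked wires of exponent $0$. For $e\geq1$, the wires
  $[u_{e-1}\geq2],[u_{e-1}\geq4],\dots$ of the preceding list have sum
  $\lfloor u_{e-1}/2\rfloor$; sort them together with the marked wires of
  exponent $e$. Each list passes at most half of its wires to the next one.
  Hence the lengths of the lists add up to at most $2(N+B)$, and
  Theorem~\ref{theorem.aks} gives the number of gates. To conclude, observe
  that
  \begin{equation*}
    [\,|x|\geq T+j2^B\,]=[\,u_B\geq(T+\kappa)/2^B+j\,]\,,
  \end{equation*}
  and that the right-hand side is a constant or a wire of the last list.
\end{proof}

\subsection{Iterating the compression}

Each use of Lemma~\ref{lemma.compress} multiplies the earlier work by four. In
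return the count becomes narrower, so that much longer lists can be sorted at
the next step.

\begin{proof}[Proof of Theorem~\ref{theorem.threshold}]
  Write $L_i:=\log^{(i)}n$, so that $L_{i+1}\geq1$ for $1\leq i\leq r$. For
  these $i$, put $m_i:=\lceil2L_{i+1}\rceil+4$. Since $2m+1\leq4\cdot2^{m/2}$
  for all $m\geq1$, we have
  \begin{equation}
    \label{eq.parameters}
    m_i\leq7L_{i+1}\,,\qquad2^{m_i}\leq32L_i^2\,,\qquad
    \frac{2m_i+1}{2^{m_i}}\leq\frac1{L_i}\,.
  \end{equation}
  Let $D_r$ be the trivial count. For $i=r,r-1,\dots,1$, obtain $D_{i-1}$ from
  $D_i$ by Lemma~\ref{lemma.compress}, with $m=m_i$ and $q=1$. Denote by $N_i$
  the width of $D_i$ and by $g_i$ its number of gates.

  All the widths are at most $n$. As $r\leq\log^*n$, all the heights are at
  most $\sum_im_i\leq7rL_2=O(\log n)$. Hence \eqref{eq.parameters} and
  $L_i\leq\log n$ give
  \begin{equation*}
    N_{i-1}\leq\frac{n}{L_i}+O(\log^3n)=O\left(\frac{n}{L_i}\right)
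    \qquad(1\leq i\leq r)\,.
  \end{equation*}
  Consequently $m_iN_i=O(n)$ for $i<r$, while $m_rN_r=O(nL_{r+1})$. From
  $g_r=0$ and $g_{i-1}=4g_i+O(m_iN_i)$, we get
  \begin{equation*}
    g_0=O\Bigl(\sum_{i=1}^r4^{i-1}m_iN_i\Bigr)=O(4^r\,nL_{r+1})\,.
  \end{equation*}
  The count $D_0$ has width $O(n/\log n)$ and height $O(\log n)$. So
  Lemma~\ref{lemma.readout} computes $\Thr_{n,T}$ with $O(n)$ more gates, and
  Lemma~\ref{lemma.signed} yields the first bound.

  For the second one, let $n\geq4$ and take the largest $r$ such that
  $L_r\geq2$. Then $L_{r+1}<2$ and $r\leq\log^*n$.
\end{proof}

Already for $r=1$, we get $O(n\log\log n)$ gates with at most eight wires per
variable. Thus Alekseev's lower bound fails once a bounded number of copies
and negations of the inputs is allowed. Whether the factor $4^{\log^*n}$ can
be removed altogether remains open.

\section{The symmetric functions}
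\label{section.symmetric}

A symmetric function is of the form $\varphi(|x|)$, for an arbitrary table
$\varphi:\{0,\dots,n\}\to\{0,1\}$. We look up this table with annihilators, as
in Section~\ref{section.andreev}. The address is the pair formed by the
remainder and the quotient of $|x|$ in a Euclidean division.

\begin{theorem}
  \label{theorem.symmetric}
  Every symmetric function of $n$ variables has complexity
  $O(n\sqrt{\log n})$.
\end{theorem}
\begin{proof}
  Let $n\geq16$, and choose $W=2^m$ with
  $\sqrt{\log n}\leq W<2\sqrt{\log n}$.

  We first compute $A_i=[\,|x|\equiv i\pmod W\,]$ for $0\leq i<W$. Start from
  the constants $A_i=[i=0]$. For each variable $x_t$ in turn, pass every $A_i$
  through a switch controlled by $x_t$. Then take
  $(A_i\wedge\bar x_t)\vee(A_{i-1}\wedge x_t)$ as the new $A_i$, with indices
  modulo $W$. This costs $3nW$ gates in all.

  Next, apply Lemma~\ref{lemma.compress} to the trivial count, with $q=m$. We
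  get a count with $O(n\log W)$ gates, height $m$, and width at most
  $3n/W+mW=O(n/W)$. Lemma~\ref{lemma.readout} with $T=0$ then provides the
  values $U_j=[\,|x|\geq jW\,]$, using $O((n/W)\log n)$ gates. The constant
  ones are supplied by constant wires. From two copies of this circuit, we
  form
  \begin{equation*}
    Z_j:=U_j\wedge\neg U_{j+1}=[\,\lfloor|x|/W\rfloor=j\,]
    \qquad(0\leq j\leq n/W)\,.
  \end{equation*}

  Finally, apply an annihilator to $A_i$ and $Z_j$ for each pair $(i,j)$ such
  that $jW+i\leq n$ and $\varphi(jW+i)=1$. There are at most $n+1$ such pairs.
  At the end, all the $A_i$ vanish if and only if $\varphi(|x|)=1$. This
  signed circuit has $O(nW+(n/W)\log n)=O(n\sqrt{\log n})$ gates, and we
  conclude by Lemma~\ref{lemma.signed}.
\end{proof}

\end{document}
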